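\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}

\title[Anisotropic isoparametric hypersurfaces]
{A short proof of the classification of anisotropic isoparametric hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ge and Ma proved that a complete Euclidean hypersurface with constant
anisotropic principal curvatures is a hyperplane, a Wulff shape, or a
cylinder over a Wulff shape. This note gives a short proof which needs
neither focal submanifolds nor a Cartan-type identity. The zero
curvatures split off a Euclidean factor, because an affine map of
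constant norm is constant. The other curvatures are then seen to be
equal by computing one volume in two ways.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Fix a smooth function $F:\Sp^n\to\R^+$, with gradient $DF$ and Hessian
$D^2F$, and assume the convexity condition
\begin{equation}\label{convexity}
A_F:=D^2F+FI>0 .
\end{equation}
The map $\phi(u):=DF_u+F(u)u$ satisfies
\begin{equation}\label{phi}
d\phi=A_F,\qquad \langle\phi(u),u\rangle=F(u).
\end{equation}
It embeds $\Sp^n$ in $\R^{n+1}$ as a convex hypersurface $W_F$, the
\emph{Wulff shape}, which we orient by the unit normal $u$ at
$\phi(u)$.

Consider a connected oriented immersed hypersurface $x:M\to\R^{n+1}$
without boundary, with Gauss map $\nu$. We identify $T_pM$ with
$\nu(p)^\perp$ by $dx$. The eigenvalues $\lambda_1,\dots,\lambda_n$ of
the \emph{$F$-Weingarten operator}
\begin{equation}\label{SF}
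S_F:=-d(\phi\circ\nu)=-A_F\circ d\nu
\end{equation}
are the \emph{anisotropic principal curvatures}, and $M$ is
\emph{anisotropic isoparametric} when they are all constant. By a
homothety we mean replacing $x$ by $cx$, for any $c\ne0$, while keeping
$\nu$. This divides each $\lambda_i$ by $c$.

Hyperplanes have $S_F=0$, and $W_F$ has $S_F=-I$. For the intermediate
examples, take a linear subspace $E\subset\R^{n+1}$ of dimension $k+1$,
and put $\Sp^k=\Sp^n\cap E$, $W^k_F=\phi(\Sp^k)$ and
$\R^{n-k}=E^\perp$. For $t\ne0$ let
\begin{equation}\label{cylinder}
\varphi_t:W_F^k\times\R^{n-k}\to\R^{n+1},\qquad
\varphi_t(\phi(u),v)=v-t\phi(u),
\end{equation}
again with unit normal $u$. Ge and Ma showed that there are no other
complete examples.

\begin{thm}[\cite{GM}]\label{thm}
Let $x:M\to\R^{n+1}$ be complete. Then $M$ is anisotropic isoparametric
if and only if, after a translation and a homothety, it is one of the
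following:
\begin{enumerate}
\item a hyperplane $\R^n$;
\item the Wulff shape $W_F$;
\item $\varphi_t(W_F^k\times\R^{n-k})$, where $0<k<n$, $t\neq0$, and
$\Sp^k\subset\Sp^n$ is a great sphere.
\end{enumerate}
\end{thm}

As usual, the immersion is identified with its image. The proof shows
that $x$ is an embedding, except that a one-dimensional Wulff shape, or
a cylinder over one, may be covered more than once.

For $F\equiv1$ this is the theorem of Levi-Civita and Segre, which is of
a local nature. For general $F$ completeness matters: by an example of
Palmer reported in \cite{GM}, a piece of a helicoid has anisotropic
principal curvatures $\pm1$ for a suitable $F$ (see also \cite{CH}).

The proof in \cite{GM} integrates the curvature distributions by means
of the Codazzi equations and identifies their leaves. It then computes
the second fundamental form of a focal submanifold and compares opposite
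normals to get a Cartan-type identity. This bounds the number of
distinct curvatures, and the umbilical case is quoted from earlier work.
The later treatments in Finsler geometry, by He, Yin and Shen \cite{HYS}
and by He, Chen, Yin and Ren \cite{HCYR}, also go through Cartan-type
formulas.

Here these steps are replaced by two observations. If no $\lambda_i$
vanishes and $n\ge2$, then $M$ is compact, and the volume enclosed by
its parallel hypersurfaces shows that $\det(I-tS_F)$ has only one root
(Section \ref{volume}). In general, the second fundamental form is an
affine function of position along each fibre of the Gauss map, and it
has constant norm; this forces $M$ to be a cylinder (Section
\ref{proof}). Apart from the basic theory of manifolds, we use only a
standard criterion for covering maps and the first variation of volume.

Both observations have antecedents. Describing a hypersurface by its
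Gauss image and support function is the Gauss parametrization, which
goes back to Sbrana, and which Dajczer and Gromoll \cite{DG} developed
and applied to cylinder theorems in the isotropic case. The volume of
parallel hypersurfaces was used in stability problems by Wente \cite{We}
and, anisotropically, by Palmer \cite{Pa}. Our identity \eqref{ode} is a
special case of the anisotropic Minkowski formulas of He and Li
\cite{HL}, and the compact case of the theorem is a consequence of those
formulas. The contribution of this note is the reduction of the whole
theorem to that easy case, chiefly through Lemma \ref{splitting}.

\section{Volume of anisotropic parallel hypersurfaces}\label{volume}

This section treats hypersurfaces none of whose anisotropic principal
curvatures is zero. We begin with some linear algebra, valid on any
hypersurface. Put $g(X,Y):=\langle A_F^{-1}X,Y\rangle$, with $A_F$
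evaluated at $\nu$. By \eqref{SF}, the second fundamental form $B$ and
the anisotropic third fundamental form $G$ satisfy
\begin{equation}\label{forms}
\begin{aligned}
B(X,Y)&:=-\langle d\nu(X),Y\rangle=g(S_FX,Y),\\
G(X,Y)&:=\langle A_F\,d\nu(X),d\nu(Y)\rangle=g(S_FX,S_FY).
\end{aligned}
\end{equation}
Since $B$ is symmetric, $S_F$ has a $g$-orthonormal eigenbasis, and in
that basis
\begin{equation}\label{diag}
B=\operatorname{diag}(\lambda_i),\qquad
G=\operatorname{diag}(\lambda_i^2).
\end{equation}

The two textbook facts that we need are the following.
\begin{itemize}
\item[(a)] A local diffeomorphism $f$ from a complete Riemannian
manifold to a connected one, with $|df(X)|\ge c|X|$ for a constant
$c>0$, is a covering map (\cite[Chapter 7, Lemma 3.3]{dC}).
\item[(b)] For a smooth family of immersions $x_t:M^n\to\R^{n+1}$ of a
closed oriented manifold, with Gauss maps $\nu_t$ and area elements
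$dA_t$, the signed enclosed volume
$V(t)=\frac1{n+1}\int_M\langle x_t,\nu_t\rangle\,dA_t$ has derivative
$V'(t)=\int_M\langle\partial_tx_t,\nu_t\rangle\,dA_t$
(cf. \cite{BdC}).
\end{itemize}

\begin{pro}\label{nonzero}
Let $x:M\to\R^{n+1}$, $n\geq1$, be complete, with constant nonzero
anisotropic principal curvatures. Then $\nu:M\to\Sp^n$ is a covering
map, and $x=q-\lambda^{-1}\phi\circ\nu$ for some $q\in\R^{n+1}$ and
$\lambda\ne0$.
\end{pro}

\begin{proof}
Let $\mu=\min|\lambda_i|>0$, and choose $\beta$ with $A_F\le\beta I$ on
$\Sp^n$. Then
\[
\beta\,|d\nu(X)|^2\ \ge\ G(X,X)\ \ge\ \mu^2g(X,X)\ \ge\
\mu^2\beta^{-1}|X|^2,
\]
so $\nu$ is a covering map by (a).

We claim that the $\lambda_i$ are all equal. For this we may assume
$n\ge2$. Then $\Sp^n$ is simply connected, so $\nu$ is a diffeomorphism
and $M$ is compact. The map $x_t=x+t\,\phi\circ\nu$ has differential
$I-tS_F$. For small $t$ it is therefore an immersion with Gauss map
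$\nu$ and area element $P(t)\,dA$, where the polynomial
$P(t)=\prod_i(1-t\lambda_i)$ is the same at all points of $M$. Put
$a=\int_M\langle x,\nu\rangle\,dA$ and $b=\int_MF(\nu)\,dA>0$. By
\eqref{phi}, the two formulas in (b) read
\[
(n+1)V(t)=(a+bt)P(t),\qquad V'(t)=bP(t).
\]
Differentiating the first and comparing with the second gives
\begin{equation}\label{ode}
\frac{P'(t)}{P(t)}=\frac{nb}{a+bt}
\end{equation}
for small $t\neq0$, hence as an identity of rational functions. The left
side has a pole at every $1/\lambda_i$, and the right side has only one
pole. This proves the claim.

Thus $S_F=\lambda I$ with $\lambda\neq0$ constant, which means
$d(x+\lambda^{-1}\phi\circ\nu)=0$.
\end{proof}

\section{Proof of the main result}\label{proof}

It remains to split off the zero curvatures. The main step does not
require completeness.

\begin{lem}\label{splitting}
Let $M$ have constant anisotropic principal curvatures, of which exactly
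$k$, say $\lambda_1,\dots,\lambda_k$, are nonzero. Then the
$(k+1)$-dimensional subspace
$E:=\R\,\nu(p)\oplus d\nu(T_pM)$ of $\R^{n+1}$ does not depend on $p$.
\end{lem}

\begin{proof}
The Gauss map has constant rank $k$. The cases $k=0$ and $k=n$ are
clear, so let $0<k<n$. By the rank theorem, each point lies in a
coordinate box $(y,z)\in U\times U'\subset\R^k\times\R^{n-k}$ on which
$\nu$ depends only on $y$. We write $\partial_i=\partial/\partial y_i$.
The vectors $\nu,\partial_1\nu,\dots,\partial_k\nu$ form a basis of
$E=E(y)$. As $M$ is connected, it suffices to show that their
derivatives lie in $E$, that is, $\partial_i\partial_j\nu\in E$.

The support function $h=\langle x,\nu\rangle$ has
$dh=\langle x,d\nu\rangle$, so it too depends only on $y$, and
\begin{equation}\label{fibre}
\langle x,\nu\rangle=h,\qquad
\langle x,\partial_i\nu\rangle=\partial_ih .
\end{equation}
Differentiating once more, we get
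\begin{equation}\label{affine}
B_{ij}:=B(\partial_i,\partial_j)
=\langle x,\partial_i\partial_j\nu\rangle-\partial_i\partial_jh .
\end{equation}
From now on $B$ and $G$ denote the $k\times k$ matrices $(B_{ij})$ and
$(\langle A_F\partial_i\nu,\partial_j\nu\rangle)$. The matrix $G$ is
positive definite and depends only on $y$. The two matrices represent
the forms \eqref{forms} on $T_pM/\ker d\nu$, so by \eqref{diag} the
eigenvalues of $G^{-1}B$ are $1/\lambda_1,\dots,1/\lambda_k$. Hence, in
the Euclidean norm $\|C\|^2:=\operatorname{tr}\big((G^{-1}C)^2\big)$ on
symmetric matrices,
\begin{equation}\label{norm}
\|B\|^2=\lambda_1^{-2}+\dots+\lambda_k^{-2}=\text{constant}.
\end{equation}

Now fix $y$. The equations \eqref{fibre} define an affine subspace of
dimension $n-k$ parallel to $E^\perp$. The immersion $z\mapsto x(y,z)$
takes values in it, so its image is an open subset of it. Thus, for any
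$v\in E^\perp$ and all small $s$, we can move $x$ to $x+sv$ without
changing $y$. By \eqref{affine} this replaces $B$ by $B+sC$, where
$C_{ij}=\langle v,\partial_i\partial_j\nu\rangle$. By \eqref{norm},
$\|B+sC\|^2$ is independent of $s$, so $C=0$. Since $v\in E^\perp$ was
arbitrary, $\partial_i\partial_j\nu\in E$.
\end{proof}

Next we record the curvatures of a cylinder. Let $E$ be any subspace of
dimension $k+1\ge2$, let $\pi$ be the orthogonal projection onto $E$,
and let $\bar F$ be the restriction of $F$ to $\Sp^k=\Sp^n\cap E$. Since
$D\bar F=\pi\,DF$, the map associated with $\bar F$ is
$\bar\phi=\pi\circ\phi|_{\Sp^k}$. In particular
$A_{\bar F}=\pi A_F|_{T\Sp^k}$ is positive definite. Moreover
$\phi(u)-\bar\phi(u)\in E^\perp$, so that
\begin{equation}\label{image}
\varphi_t(W_F^k\times\R^{n-k})=(-t\,W_{\bar F})\times E^\perp .
\end{equation}

\begin{lem}\label{product}
If $\Sigma$ is an oriented hypersurface immersed in $E$, then the
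anisotropic principal curvatures of $\Sigma\times E^\perp$ for $F$ are
those of $\Sigma$ for $\bar F$, together with $n-k$ zeros.
\end{lem}

\begin{proof}
The cylinder has the Gauss map of $\Sigma$. Hence $S_F=0$ on $E^\perp$
and $\pi\circ S_F=S_{\bar F}$ on $T\Sigma$. So $S_F$ is block
triangular, with diagonal blocks $S_{\bar F}$ and $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
The hypersurfaces (1) and (2) are anisotropic isoparametric, and so is
(3), by \eqref{image} and Lemma \ref{product}.

Conversely, let $M$ be complete and anisotropic isoparametric, and take
$k$ and $E$ from Lemma \ref{splitting}. Since $\nu$ takes values in $E$,
each $v\in E^\perp$ is tangent to $M$ everywhere. It defines a vector
field of constant length, which is complete because $M$ is. Its time-one
map $\theta_v$ satisfies $x\circ\theta_v=x+v$ and
$\theta_{-v}=\theta_v^{-1}$. Let $\Sigma=x^{-1}(E)$ be the zero set of
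the submersion $x^\perp:=x-\pi\circ x:M\to E^\perp$. Then
\[
\Sigma\times E^\perp\to M,\qquad (p,v)\mapsto\theta_v(p),
\]
is a diffeomorphism, with inverse
$p\mapsto(\theta_{-x^\perp(p)}(p),x^\perp(p))$. It identifies $x$ with
the cylinder $(p,v)\mapsto x(p)+v$ over the connected complete
hypersurface $x|_\Sigma:\Sigma\to E$.

If $k=0$, then $\Sigma$ is a point and $M$ is a hyperplane. If $k\ge1$,
then by Lemma \ref{product} the anisotropic principal curvatures of
$\Sigma$ for $\bar F$ are the nonzero constants
$\lambda_1,\dots,\lambda_k$. Proposition \ref{nonzero}, applied in $E$,
gives $x|_\Sigma=q-\lambda^{-1}\bar\phi\circ\nu$, where
$\nu:\Sigma\to\Sp^k$ is a covering map, and so a diffeomorphism if
$k\geq2$. For $k=n$ this is case (2). For $0<k<n$ it is case (3) with
$t=1/\lambda$, by \eqref{image}.
\end{proof}

\begin{rem}
Lemmas \ref{splitting} and \ref{product} also apply to incomplete
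hypersurfaces. They show that every anisotropic isoparametric
hypersurface is locally a hyperplane or a cylinder over one whose
anisotropic principal curvatures are all nonzero. So taking a product
with a Euclidean factor, as is done with Palmer's helicoid in \cite{GM},
is the only way in which the curvature $0$ can occur.
\end{rem}

\end{document}
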